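\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Bm}{\boldsymbol m}
\newcommand{\Bc}{\boldsymbol c}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
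\DeclareMathOperator{\diag}{diag}

\title[Integral Hitchin representations of Coxeter polygons]{Finiteness and density of integral Hitchin representations of Coxeter polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E40, 20F55, 13F60}
\keywords{Integral representations, Hitchin component, Coxeter polygons, Pell equations, cluster algebras}

\begin{document}

\begin{abstract}
We determine which Coxeter $n$-gon groups have infinitely many Hitchin $\SL^\pm(3,\Z)$-representations with prescribed boundary parameters. Under the necessary integrality condition on the labels and parameters, the number is finite for $n\le5$ and for the right-angled hexagon, and infinite in all other cases. For $n\ge30$ we also determine the Zariski closure of these representations. It is the whole deformation space if the polygon has a right angle, and an explicit finite union of hypersurfaces otherwise.
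\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main results}
Let $Q$ be an $n$-gon with vertex labels $\Bm=(m_1,\dots,m_n)$, and let $W_{\Bm}=\langle s_1,\dots,s_n\rangle$ be the associated Coxeter group. A \emph{Vinberg representation} $\rho:W_{\Bm}\to\SL^\pm(3,\R)$ is an irreducible representation sending the generators to the side reflections of a properly convex Coxeter polygon realizing $Q$. For a compact hyperbolic polygon, these representations form the Hitchin component \cite{ALS23}. We call $\rho$ \emph{integral} if it preserves a lattice.

Fix a boundary parameter $c_i\ge4$ at each vertex labeled $\infty$. Put $\kappa_i=c_i$ at these vertices and $\kappa_i=4\cos^2(\pi/m_i)$ at the others. Let $\Ccal(\Bm;\Bc)$ be the space of conjugacy classes of Vinberg representations with $\tr\rho(s_is_{i+1})=\kappa_i-1$ for all $i$, and let $\Ccal(\Bm;\Bc)(\Z)$ be the subset of integral classes. This subset is empty unless every $\kappa_i$ is an integer. We therefore assume throughout that $m_i\in\{2,3,4,6,\infty\}$ and $c_i\in\Z$.

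Long, Reid and Thistlethwaite found infinitely many integral Hitchin representations of the $(3,4,4)$ rotation group \cite{LRT11}. For reflection groups, finiteness holds for triangles \cite{CC15} and for irreducible, large, $2$-perfect truncation polytopes of dimension at least three \cite{Ko26}. The closest work to ours is that of Kim and Ko \cite{KK26}. They proved that $\Ccal(\Bm;\Bc)(\Z)$ is infinite for $n\ge9$, finite for $n=5$, and infinite for the hexagon and the octagon with all labels equal to $3$. All heptagons, and all other hexagons and octagons, were left open. Our first theorem completes the classification.

\begin{theorem}\label{mainthm1}
The set $\Ccal(\Bm;\Bc)(\Z)$ is finite if and only if $n\le5$, or $n=6$ and $m_1=\dots=m_6=2$.
\end{theorem}

Thus one non-right angle is enough to make the set infinite for a hexagon. This settles the two-dimensional case of \cite[Question~2]{Ko26} for every polygon. The case $n=5$ is quoted from \cite{KK26}; all other cases are proved here.

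The families in \cite{KK26} lie on surfaces when $n\in\{6,8\}$, and in subvarieties of dimension at most $2n-8$ when $n\ge9$. The deformation space itself has dimension $3n-8-\#\{i:m_i=2\}$. Our second theorem shows that for large $n$ the integral classes satisfy no equations beyond the obvious one. Give $\Ccal(\Bm;\Bc)$ the Zariski topology defined by the cyclic products of the Cartan matrix $(a_{ij})$, and put $\eta=|a_{12}a_{23}\cdots a_{n1}|$.

\begin{theorem}\label{mainthm2}
Let $n\ge30$.
\begin{enumerate}
\item If some $m_i$ equals $2$, then $\Ccal(\Bm;\Bc)(\Z)$ is Zariski dense in $\Ccal(\Bm;\Bc)$.
\item Otherwise its Zariski closure is the union of the hypersurfaces $\{\eta=d\}$, where $d$ runs over the positive divisors of $\kappa_1\cdots\kappa_n$.
\end{enumerate}
\end{theorem}

Both proofs use a deformation that cuts the polygon at six vertices and moves the six arcs rigidly. Its orbits are conics. When the discriminant of such a conic is not a square, one integral point produces infinitely many through a Pell equation. For Theorem~\ref{mainthm1} we construct an integral hexagon whose discriminant is not a square, by trapping an algebraic integer between two consecutive integers. For Theorem~\ref{mainthm2} we first prove that integral $\SL_3$-friezes are Zariski dense in their variety, and then use the conics to move in the remaining directions.

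\subsection*{Remarks on integral points}
Propagating integral points along conics is a classical method; see \cite{HT01}, and see \cite{CL25} for the related use of Dehn twists on character varieties. Our deformation is modeled on Fraser's braid group action on Grassmannians \cite{Fra20}. The integral points obtained by setting a cluster equal to $1$ were studied by Morier-Genoud \cite{MG12} and brought into this problem in \cite{KK26}. We also take from \cite{KK26} the use of Dickson's lemma for finiteness. Density in rank two, which starts the induction in Proposition~\ref{prop:friezes}, is due to de Saint Germain and Zhang \cite{dSGZ26}.

The bound $30$ comes from the method. We do not determine the Zariski closure in the infinite cases with $6\le n<30$, apart from those in Remark~\ref{rem:right}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and constructs the deformation. Section~\ref{sec:infinite} proves the infinitude part of Theorem~\ref{mainthm1}, and Section~\ref{sec:small} proves the finiteness part. Section~\ref{sec:density} proves Theorem~\ref{mainthm2}.

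\section{Preliminaries}\label{sec:prelim}

\subsection{Vinberg representations and positive configurations}
Indices are taken modulo $n$, and the vertex $i$ lies between the sides $i$ and $i+1$. A Coxeter polygon is given by covectors $\alpha_i$ and vectors $b_i$. Its cone is $\{x\in\R^3:\alpha_i(x)\le0\text{ for all }i\}$, its reflections are $\Id-b_i\otimes\alpha_i$, and its Cartan matrix $A$ has entries $a_{ij}=\alpha_i(b_j)$. We use the following form of Vinberg's theory \cite{Vin71}; see \cite[\S2.1]{KK26}.

\begin{fact}\label{fact:vinberg}
The space $\Ccal(\Bm;\Bc)$ is the set of irreducible, negative type, rank three Cartan matrices of Coxeter polygons realizing $Q$ with $a_{i,i+1}a_{i+1,i}=\kappa_i$, modulo conjugation by positive diagonal matrices. For $n\ge5$ the first three conditions are automatic. A class is integral if and only if it contains an integer matrix.
\end{fact}

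The products $a_{ij}a_{ji}$ are invariants of a class, so each class contains only finitely many integer matrices.

A \emph{type} is a family of integers $p_i,q_i\ge0$ with $p_iq_i=\kappa_i$, and with $p_i=q_i=0$ when $\kappa_i=0$. There are finitely many types. A \emph{configuration} of a given type is a pair $R=(\alpha_1,\dots,\alpha_n)$, $U=(b_1,\dots,b_n)$ such that
\begin{equation}\label{eq:type}
\alpha_{i-1}(b_i)=-p_{i-1},\qquad \alpha_i(b_i)=2,\qquad \alpha_{i+1}(b_i)=-q_i .
\end{equation}
It is \emph{integral} if $R$ and $U$ have integer entries. Write
\[
\Delta_{ijk}=\det(\alpha_i,\alpha_j,\alpha_k),\qquad \Delta_i=\Delta_{i-1,i,i+1},\qquad v_i=\alpha_i\times\alpha_{i+1}.
\]
We call $R$, or the configuration, \emph{positive} if $\Delta_{ijk}>0$ whenever $i,j,k$ are cyclically ordered. Up to the orientation of $\R^3$, this says that the $\alpha_i$ are the consecutive sides of a properly convex $n$-gon. If $\Delta_i\ne0$, then \eqref{eq:type} determines $b_i$ as an integer polynomial in $R$ divided by $\Delta_i$.

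\begin{lemma}\label{lem:coxeter}
In a positive configuration, $a_{ij}<0$ and $a_{ij}a_{ji}\ge4$ for nonadjacent $i,j$. Hence a positive configuration is a Coxeter polygon realizing $Q$.
\end{lemma}

\begin{proof}
Cramer's rule gives
\[
-\Delta_i\,a_{ji}=p_{i-1}\Delta_{j,i,i+1}+2\Delta_{j,i-1,i+1}+q_i\Delta_{j,i-1,i}>0 .
\]
Choose $k,l$ so that $i,k,j,l$ are cyclically ordered. There is a relation $\xi_i\alpha_i+\xi_j\alpha_j=\xi_k\alpha_k+\xi_l\alpha_l$ with positive coefficients. Evaluating it on $-a_{ij}b_i+2b_j$ gives $\xi_j(4-a_{ij}a_{ji})\le0$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $n\ge5$. A continuous path of configurations of a fixed type that starts at a positive configuration remains positive.
\end{lemma}

\begin{proof}
Consider the first time at which some $\Delta_{ijk}$ vanishes, and name the indices so that $i,j$ are nonadjacent. The inequalities of Lemma~\ref{lem:coxeter} still hold at that time. The principal minor of $A$ on $\{i,j,k\}$ vanishes, and it is at most
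\[
8-2(a_{ij}a_{ji}+a_{ik}a_{ki}+a_{jk}a_{kj}).
\]
Hence $a_{ik}=a_{jk}=0$. Evaluating the linear relation among $\alpha_i,\alpha_j,\alpha_k$ on $b_k$ and on $b_i$, we find that $\alpha_i$ is a negative multiple of $\alpha_j$. Therefore $a_{il}=a_{jl}=0$ for all $l\ne i,j$. So every other side is adjacent to both $i$ and $j$, which is impossible for $n\ge5$.
\end{proof}

\subsection{Twists and Pell equations}\label{sec:twist}

\begin{definition}
A \emph{loop} $\gamma$ consists of six vertices $a_1<k_1<a_2<k_2<a_3<k_3<a_1+n$ and, for each $k=k_r$, a choice of one of the formulas
\[
\text{(I)}\ \ \ell_r=\alpha_{k+1},\qquad
\text{(II)}\ \ \ell_r=b_k\times b_{k+1},\qquad
\text{(III)}\ \ \ell_r=b_k\times v_{k+1}.
\]
\end{definition}

Given a positive configuration, put $w_r=v_{a_r}$, with $r$ taken modulo $3$, and set
\[
F=\prod_r\ell_r(w_r),\qquad \delta_\gamma=\prod_r\ell_r(w_r)\,\ell_{r-1}(w_r).
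\]
Suppose $\delta_\gamma\ne0$. Projection along $w_r$ is an isomorphism $\pi_r:\ker\ell_{r-1}\to\ker\ell_r$. It has determinant $\ell_{r-1}(w_r)/\ell_r(w_r)$ for the area forms induced by $\ell_{r-1}$ and $\ell_r$. The \emph{monodromy} of $\gamma$ is the automorphism $M=\pi_1\pi_3\pi_2$ of $\ker\ell_1$.

The map $FM$ is the restriction of a product of the three matrices $\ell_r(w_r)\Id-w_r\otimes\ell_r$. Its characteristic polynomial is thus $z^2-T_\gamma z+\delta_\gamma$, where $T_\gamma$ and $\delta_\gamma$ are $\SL(3)$-invariant integer polynomials in $(R,U)$. Put
\[
D_\gamma=T_\gamma^2-4\delta_\gamma,\qquad \Xi=2FM-T_\gamma\Id,\qquad G=\{x\,\Id+y\,\Xi: x^2-D_\gamma y^2=1\}.
\]
Since $\Xi$ is traceless and $\Xi^2=D_\gamma\Id$, the set $G$ is a subgroup of $\SL(\ker\ell_1)$ commuting with $M$.

Let $g\in G$. Transporting $g$ by the $\pi_r$ gives well-defined elements $g_r\in\SL(\ker\ell_r)$. Let $\zeta_r,\zeta_r'\in\SL(3,\R)$ be the extensions of $g_r$ that fix $w_r$ and $w_{r+1}$, respectively. Define $R(g)$ by
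\[
\alpha_j(g)=\alpha_j\circ\zeta_r^{-1}\quad(a_r\le j\le k_r),\qquad
\alpha_j(g)=\alpha_j\circ(\zeta'_r)^{-1}\quad(k_r<j\le a_{r+1}+1).
\]
The maps $\zeta_{r-1}'$ and $\zeta_r$ induce the same automorphism of $\R^3/\R w_r$. So the two definitions of $\alpha_{a_r}(g)$ and $\alpha_{a_r+1}(g)$ agree, and $v_{a_r}$ is unchanged.

\begin{lemma}\label{lem:twist}
The matrix $R(g)$ extends to a configuration $(R(g),U(g))$ of the original type whose entries are polynomials in $(x,y)$. Their coefficients are rational if $(R,U)$ is integral. Each $\Delta_j$ is unchanged, except possibly $\Delta_{k_r}$ in cases \textup{(II)} and \textup{(III)}, and $\Delta_{k_r+1}$ in case \textup{(II)}.
\end{lemma}

\begin{proof}
The entries of $R(g)$ are polynomials because $g^{-1}=x\,\Id-y\,\Xi$. If $j$ is not of the form $k_r$ or $k_r+1$, then $\alpha_{j-1},\alpha_j,\alpha_{j+1}$ are moved by a single element of $\SL(3,\R)$, and $\Delta_j$ is unchanged.

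Let $k=k_r$. In case (I), both $\zeta_r$ and $\zeta_r'$ fix $\alpha_{k+1}$, so $\Delta_k$ is unchanged. In cases (I) and (III), the vector $v_{k+1}$ lies in $\ker\ell_r$, where $\zeta_r=\zeta_r'$. So $\Delta_{k+1}=\alpha_k(v_{k+1})$ is unchanged. In all these cases, solving \eqref{eq:type} for $b_j(g)$ introduces only the constant denominator $\Delta_j$.

In the remaining cases $b_j\in\ker\ell_r$. Then $b_j(g)=\zeta_rb_j=\zeta_r'b_j$ satisfies \eqref{eq:type}.
\end{proof}

\begin{proposition}\label{prop:pell}
Let $(R,U)$ be a positive integral configuration at which $D_\gamma$ is not a square, and let $N\ge1$. Then there are infinitely many $g\in G$ for which $(R(g),U(g))$ is positive, integral and congruent to $(R,U)$ modulo $N$. These configurations may be taken to have pairwise distinct Cartan matrices.
\end{proposition}

\begin{proof}
Since $D_\gamma$ is not a square, $\delta_\gamma\ne0$. By Lemma~\ref{lem:path}, $R(g)$ is positive for all $g$ in the identity component of $G$. If $D_\gamma<0$, this component contains $-\Id$. But $-\Id$ negates $\alpha_{a_1}$, $\alpha_{a_1+1}$ and $\alpha_{a_2}$, hence also their determinant. So $D_\gamma>0$.

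For any $N'\ge1$, the Pell equation $x^2-D_\gamma y^2=1$ has infinitely many integer solutions with $x>0$ and $(x,y)\equiv(1,0)\pmod{N'}$. Take $N'$ to be $N$ times a common denominator of the polynomials in Lemma~\ref{lem:twist}. This gives the first assertion.

Suppose two such elements $g,g'$ give the same Cartan matrix. It has rank three, so $R(g')=hR(g)$ for some $h\in\GL(3,\R)$. The cofactor matrix of $h$ fixes $w_1,w_2,w_3$. These vectors represent three vertices of a convex polygon, so they are independent, and $h=\pm\Id$. The covectors $\alpha_{a_1},\alpha_{a_1+1}$ are coordinates on $\ker\ell_1$, so $g'=\pm g$. The condition $x>0$ forces $g'=g$.
\end{proof}

\subsection{The Grassmannian cluster algebra}\label{sec:cluster}
This subsection is needed only for Theorem~\ref{mainthm2}. Two triples $J,J'$ are \emph{weakly separated} if there are no cyclically ordered $a,b,c,d$ with $a,c\in J\setminus J'$ and $b,d\in J'\setminus J$. We use the following results.

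\begin{enumerate}
\item[(C1)] The minors $\Delta_{ijk}$ generate a cluster algebra $\Acal_{3,n}$ with frozen variables $\Delta_1,\dots,\Delta_n$, and each minor is a cluster variable or a frozen variable. One cluster consists of $\Delta_{1,2,k}$ and $\Delta_{1,k-1,k}$ for $4\le k\le n-1$. Its quiver is a $2\times(n-4)$ grid with diagonals \cite{Sco06}.
\item[(C2)] The extended clusters consisting of minors are exactly the maximal weakly separated collections of triples \cite[Theorem~1.6]{OPS15}.
\item[(C3)] The quiver of $\Acal_{3,10}$ has an infinite mutation class \cite[\S12]{FST08}.
\item[(C4)] Let $z_{t-1}z_{t+1}=z_t^b+1$ for $t\in\Z$, with $b\ge1$. A rational function that is an integer Laurent polynomial in $z_t,z_{t+1}$ for every $t$ belongs to $\Z[z_0,z_1,z_2,z_3]$ \cite[Theorem~1.18]{BFZ05}.
\end{enumerate}

Let $\Fcal^+$ be the set of positive $R$ with $(\alpha_1,\alpha_2,\alpha_3)=\Id$ and all $\Delta_i=1$. The entries of such an $R$ are minors up to sign. Each cluster identifies $\Fcal^+$ with $\R_{>0}^{2n-8}$. For a seed $s$, let $R_s\in\Fcal^+$ be the point where all variables of $s$ equal $1$. It is an integer matrix by the Laurent phenomenon. On $\Fcal^+$ the $b_i$ are integer polynomials in $R$, so $R_s$ gives an integral configuration of every type.

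For a set $I$ of mutable vertices, let $\Fcal(s,I)$ be the Zariski closure of the subset of $\Fcal^+$ where all variables of $s$ outside $I$ equal $1$. It is irreducible of dimension $|I|$, and it does not change when $s$ is mutated within $I$.

\section{Proof of Theorem~\ref{mainthm1}: infinitude}\label{sec:infinite}

\subsection{Inserting a side}

\begin{lemma}\label{lem:insert}
Suppose that a positive integral configuration has two consecutive sides, numbered $j-1$ and $j+1$, with $a_{j-1,j+1}=-1$ and $a_{j+1,j-1}=-5$. If it has only three sides, suppose also that no $a_{kl}$ vanishes. Then one can insert a side $j$ to obtain a positive integral configuration with any prescribed pairs $(p_{j-1},q_{j-1})$ and $(p_j,q_j)$ at the two new vertices.
\end{lemma}

\begin{proof}
The block $C=\left(\begin{smallmatrix}2&-1\\-5&2\end{smallmatrix}\right)$ has determinant $-1$. Hence $\Z^3$ has a basis $b_{j-1},b_{j+1},w$, where $w$ spans the edge of the cone on which $\alpha_{j-1}=\alpha_{j+1}=0$. Let $\phi$ be the $w$-coordinate, and put
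\begin{align}
K_j&=2+2\kappa_{j-1}+2\kappa_j+q_{j-1}q_j+5p_{j-1}p_j,\notag\\
b_j&=(2p_{j-1}+q_j)\,b_{j-1}+(5p_{j-1}+2q_j)\,b_{j+1}+K_jw,\label{eq:insert}\\
\alpha_j&=(2q_{j-1}+5p_j)\,\alpha_{j-1}+(q_{j-1}+2p_j)\,\alpha_{j+1}+\phi.\notag
\end{align}
Direct substitution verifies \eqref{eq:type}.

We have $\alpha_j(w)=1$. Let $w'=xb_{j-1}+yb_{j+1}+zw$ span any other edge of the cone. All entries of $C^{-1}$ are negative, so $x,y>0$. Choose a side $l\ne j\pm1$ with $\alpha_l(w')=0$. Then $\alpha_l(w)<0$, and the numbers $\alpha_l(b_{j\pm1})$ are nonpositive and not both zero. Hence $z<0$, and $\alpha_j(w')=-q_{j-1}x-p_jy+z<0$. So the new side cuts off exactly the vertex $[w]$, and the new configuration is positive.
\end{proof}

\subsection{An infinite family for every hexagon with a non-right angle}
For the rest of this section we use the type
\begin{equation}\label{eq:special}
p_i=\min(1,\kappa_i),\qquad q_i=\kappa_i.
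\end{equation}

\begin{proposition}\label{prop:hexagon}
Let $n=6$, and suppose that some $\kappa_i$ is nonzero. Let $\gamma$ be the loop with $(a_1,k_1,a_2,k_2,a_3,k_3)=(1,\dots,6)$ and all three covectors given by \textup{(II)}. Then $D_\gamma$ is not a square at some positive integral configuration of type \eqref{eq:special}.
\end{proposition}

\begin{proof}
\emph{The configuration.} Let $b_1,b_3,b_5$ be a basis of $\Z^3$. For odd $i$, define $\alpha_i$ by
\[
\alpha_i(b_i)=2,\qquad \alpha_i(b_{i+2})=-1,\qquad \alpha_i(b_{i+4})=-5 .
\]
For a suitable orientation this is a positive triangle. Insert the sides $2,4,6$ by Lemma~\ref{lem:insert}. Below, $j$ is always even.

The vector $w$ used to insert the side $j$ is $11b_{j-1}+27b_{j+1}-b_{j+3}$, and $\alpha_{j+3}(w)=-148$. The covector $\phi$ used to insert the side $j+2$ takes the value $-11$ on this vector. By \eqref{eq:insert},
\[
\alpha_{j+2}(w)=-148(q_{j+1}+2p_{j+2})-11 .
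\]
Since $\alpha_{j+2}(b_{j\pm1})\le0$, we get
\begin{equation}\label{eq:X}
X_j:=-a_{j+2,j}\ \ge\ K_j\bigl(148(q_{j+1}+2p_{j+2})+11\bigr).
\end{equation}
Put $f_j=2+p_{j-1}p_j\in\{2,3\}$. Checking the two values of $f_j$ separately gives
\begin{equation}\label{eq:K}
K_j\ge f_j(q_j+2p_{j-1}).
\end{equation}
The covector $b_j\times b_{j+1}$ takes the value $f_j$ on $v_{j-1}$, and the value $q_jq_{j+1}+2X_j$ on $v_{j+1}$. Hence $\delta_\gamma\ne0$ and $F=f_2f_4f_6$.

\emph{An eigenvalue of the monodromy.} On the box $0\le r_j\le 1/(140K_j)$, $j\in\{2,4,6\}$, define
\[
\rho_j=\frac{2+q_jr_j}{1-p_{j+1}r_{j+2}},\qquad
r_j'=\frac{q_{j+1}+(p_{j+2}+2r_{j+2})\rho_j}{X_j}.
\]
On the box we have $r_j\le1/280$. By \eqref{eq:K}, also $q_jr_j\le1/280$ and $p_{j-1}r_j\le1/560$. Thus $2\le\rho_j<2.01$, and the numerator of $r_j'$ is at most $1.005(q_{j+1}+2p_{j+2})+0.015$. By \eqref{eq:X}, the map $r\mapsto r'$ preserves the box. By Brouwer's theorem it has a fixed point $r$.

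Define $u_2,u_3,\dots$ by $u_3=1$, $u_{j+3}=\rho_ju_{j+1}$ and $u_j=r_ju_{j+1}$. Then
\begin{align*}
u_{j+3}&=q_ju_j+2u_{j+1}+p_{j+1}u_{j+2},\\
X_ju_j&=q_{j+1}u_{j+1}+2u_{j+2}+p_{j+2}u_{j+3}.
\end{align*}
Put $z_j=u_jb_j-u_{j+1}b_{j+1}\neq0$. The two equations say that $\alpha_{j+1}$ and $\alpha_{j+2}$ vanish on $z_j+z_{j+2}$. So projection along $v_{j+1}$ sends $z_j$ to $-z_{j+2}$. Hence $Mz_2=-\lambda z_2$, where
\[
\lambda=\rho_2\rho_4\rho_6=8\prod_j\frac{1+q_jr_j/2}{1-p_{j-1}r_j}.
\]

\emph{The eigenvalue is irrational.} Some $\kappa_i$ is nonzero, so some $q_{j+1}$ or $p_{j+2}$ is positive, and then $r_j>0$. Since $r_{j+2}>0$ implies $r_j>0$, all three $r_j$ are positive. Some $q_j$ or $p_{j-1}$ is positive as well, so $\lambda>8$.

Put $\varepsilon=\sum_j(q_j+2p_{j-1})r_j/2$. By \eqref{eq:K}, $\varepsilon\le\frac1{280}\sum_j1/f_j$. Thus $\varepsilon\le3/560$ and $F\varepsilon\le27/280$. Since $\lambda\le8/(1-\varepsilon)$, we obtain
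\[
0<F\lambda-8F\le\frac{8F\varepsilon}{1-\varepsilon}\le\frac{432}{557}<1 .
\]
So the root $-F\lambda$ of the monic integer polynomial $z^2-T_\gamma z+\delta_\gamma$ is not an integer. Therefore $D_\gamma$ is not a square.
\end{proof}

\begin{theorem}\label{thm:infinite}
If $n\ge7$, or if $n=6$ and some $m_i\ne2$, then $\Ccal(\Bm;\Bc)(\Z)$ is infinite.
\end{theorem}

\begin{proof}
We show by induction on $n$ that positive integral configurations of type \eqref{eq:special} have infinitely many Cartan matrices. This suffices by Lemma~\ref{lem:coxeter} and Fact~\ref{fact:vinberg}.

For $n=6$, apply Propositions~\ref{prop:hexagon} and~\ref{prop:pell}. For $n\ge7$, replace two consecutive vertices by a single vertex with $(p,q)=(1,5)$. The resulting $(n-1)$-gon has a non-right angle, so the induction hypothesis applies to it. Lemma~\ref{lem:insert} extends each of its configurations to an $n$-gon of the required type. The new Cartan matrix contains the old one as a submatrix, so distinct matrices remain distinct.
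\end{proof}

\section{Analysis for small polygons}\label{sec:small}

By Fact~\ref{fact:vinberg}, it suffices to show that each type has finitely many integer Cartan matrices. For $n=3$ the type determines the matrix. The case $n=5$ is \cite[Theorem~1.2(1)]{KK26}. In the two remaining cases we use Dickson's lemma \cite{Dic13}: every infinite subset of $\Z_{>0}^k$ contains two distinct elements that are comparable coordinatewise.

\subsection{Finiteness for quadrilaterals}

\begin{proposition}
If $n=4$, then $\Ccal(\Bm;\Bc)(\Z)$ is finite.
\end{proposition}

\begin{proof}
There is a relation $\xi_1\alpha_1+\xi_3\alpha_3=\xi_2\alpha_2+\xi_4\alpha_4$ with positive coefficients. Put $x_j=-a_{j+2,j}>0$. Evaluating the relation on $b_j$ gives
\[
\xi_{j+2}=(p_{j-1}\xi_{j-1}+2\xi_j+q_j\xi_{j+1})/x_j .
\]
This has the form $\xi=B\xi$ for a nonnegative matrix $B$, which therefore has spectral radius $1$. Since $A$ is irreducible, some $\kappa_i$ is nonzero, and then $B$ is irreducible too. By the Perron--Frobenius theorem, the spectral radius of $B$ is strictly decreasing in each $x_j$. So for a fixed type no two distinct vectors $(x_1,\dots,x_4)$ are comparable, and Dickson's lemma applies.
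\end{proof}

\subsection{Finiteness for the right-angled hexagon}

\begin{theorem}
For $\Bm=(2,2,2,2,2,2)$, there are only finitely many integral Vinberg representations up to conjugacy.
\end{theorem}

\begin{proof}
List the sides in the order $1,3,5,4,6,2$. An integer Cartan matrix then has the form
\[
\begin{pmatrix}X&-C\\-C'&Y\end{pmatrix},\qquad C=\diag(\theta_1,\theta_2,\theta_3),\quad C'=\diag(\theta_1',\theta_2',\theta_3').
\]
For $\{i,j,k\}=\{1,2,3\}$, put $\mu_k=X_{ij}X_{ji}-4$ and $\nu_k=Y_{ij}Y_{ji}-4$. Put also $s=-X_{12}X_{23}X_{31}$ and $t=-X_{13}X_{32}X_{21}$. Then $\mu_k\ge0$ and $s,t>0$, and
\begin{equation}\label{eq:st}
d:=-\det X=16+2\sum_k\mu_k+s+t>0,\qquad st=\prod_k(\mu_k+4).
\end{equation}

The rank is three, so $Y=C'X^{-1}C$. The diagonal entries of this equation give $\theta_k\theta_k'\mu_k=2d$, and in particular $\mu_k>0$. The principal $2\times2$ minors of $X^{-1}$ all equal $-2/d$, which gives $\nu_k=8d/(\mu_i\mu_j)$. Hence $\nu_k/\mu_k$ does not depend on $k$. We can therefore write
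\[
\mu_k=gu_k,\qquad \nu_k=hu_k,\qquad 8d=g^2he_3,
\]
where $g,h,u_k$ are positive integers, $\gcd(u_1,u_2,u_3)=1$, and $e_1,e_2,e_3$ are the elementary symmetric functions of the $u_k$.

Put $\rho=8(s+8)/g$ and $\rho'=8(t+8)/g$. From \eqref{eq:st} we compute
\[
\rho+\rho'=ghe_3-16e_1,\qquad \rho\rho'=64\bigl((g+h)e_3+4e_2\bigr).
\]
So $\rho$ and $\rho'$ are rational roots of a monic integer polynomial, and hence are positive integers. Substitute $\rho+\rho'=\rho\rho'(1/\rho+1/\rho')$ in the first equation and divide by $ghe_3$. This gives
\[
1=64\Bigl(\frac1\rho+\frac1{\rho'}\Bigr)\Bigl(\frac1g+\frac1h+\frac4{gh}\sum_k\frac1{u_k}\Bigr)+\frac{16}{gh}\sum_{i<j}\frac1{u_iu_j}.
\]
The right side is strictly decreasing in each of $g,h,u_1,u_2,u_3,\rho,\rho'$. By Dickson's lemma the equation has finitely many solutions in positive integers.

Thus the $\mu_k$ and $d$ take finitely many values. The identities $X_{ij}X_{ji}=\mu_k+4$ and $\theta_k\theta_k'=2d/\mu_k$ leave finitely many possibilities for $X$, $C$ and $C'$, and these determine $Y$.
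\end{proof}

Together with Theorem~\ref{thm:infinite}, this completes the proof of Theorem~\ref{mainthm1}.

\section{Proof of Theorem~\ref{mainthm2}}\label{sec:density}

\subsection{Density of integral friezes}
Call a seed \emph{wild on $I$} if its quiver restricted to $I$ is connected and has two vertices joined by at least three arrows.

\begin{proposition}\label{prop:friezes}
Let $s$ be wild on $I$, and let $N\ge1$. Consider the seeds $s'$ obtained from $s$ by mutations within $I$ that are wild on $I$ and satisfy $R_{s'}\equiv R_s\pmod N$. The points $R_{s'}$ are Zariski dense in $\Fcal(s,I)$.
\end{proposition}

\begin{proof}
Let $z_0,z_1$ be variables in $I$ with $b\ge3$ arrows $z_0\to z_1$. Mutating at these two vertices alternately gives seeds $s_t$ containing variables $z_t,z_{t+1}$. On the surface where all other variables equal $1$, we have $z_{t-1}z_{t+1}=z_t^b+1$. Let $(y_k)_{k\in\Z}$ be the solution of this recurrence with $y_0=y_1=1$. Then $z_k(R_{s_t})=y_{k-t}$, and $y_{-k}=y_{k+1}>1$ for $k\ge1$.

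By (C4), any four consecutive $y_k$ determine the next term and the previous term by integer polynomials. So the sequence is purely periodic modulo $N$. By (C4) again, the entries of $R$ on the surface are integer polynomials in $z_0,\dots,z_3$. Hence $R_{s_t}\equiv R_s\pmod N$ whenever $t$ is a multiple of the period. We argue by induction on $|I|$, using only such $t$.

Suppose $|I|=2$. At $R_{s_t}$ we have $(z_0,z_1)=(y_{t+1},y_t)$. As $t\to\infty$, we have $y_t\to\infty$, and the recurrence shows that $\log y_{t+1}/\log y_t$ tends to the irrational number $(b+\sqrt{b^2-4})/2$. So in any nonzero polynomial in $z_0,z_1$, one monomial dominates all the others along this sequence. The points are therefore dense.

Suppose $|I|\ge3$. Call a vertex of $I\setminus\{z_0,z_1\}$ a \emph{neighbor} if it is adjacent to $z_0$ or $z_1$ in $s$. For a neighbor, let $\xi_t$ be the signed number of arrows from it to $z_t$ in $s_t$. By the mutation rule, the corresponding number for $z_{t+1}$ in $s_t$ is $-\xi_{t-1}$, and
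\[
\xi_{t+1}+\xi_{t-1}=b\max(\xi_t,0).
\]
This integer sequence is not identically zero. There is a $t$ with $\xi_t>0$ and $\xi_t\ge\xi_{t-1}$. Otherwise every positive term is smaller than its predecessor, so all late terms are nonpositive, and the recurrence then forces them to vanish. From this $t$ on we have $\xi_{t+1}\ge2\xi_t$. So for large $t$, every neighbor is joined to $z_{t+1}$ by at least three arrows.

The arrows at the other vertices of $I\setminus\{z_0,z_1\}$ never change. Hence $s_t$ is wild on $I\setminus\{z_t\}$ for large $t$. By induction, the closure of our points contains $\Fcal(s_t,I\setminus\{z_t\})$ for infinitely many $t$. These are irreducible hypersurfaces of $\Fcal(s,I)$. Infinitely many of them are distinct, because $z_t(R_{s_{t'}})\ne1$ when $|t-t'|\ge2$. So the closure is all of $\Fcal(s,I)$.
\end{proof}

\subsection{A seed adapted to two arcs}
From now on let $n\ge30$ and fix a type. Consider the arc of sides $H=\{1,\dots,11\}$ and its copy of $\Acal_{3,11}$. Rotating the cluster in (C1), we get the cluster
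\[
\Delta_{2,3,k},\quad \Delta_{2,k-1,k}\qquad(5\le k\le11).
\]
Let $\xb_H$ be its extended cluster, which contains $\Delta_{10,11,1}$ and $\Delta_{11,1,2}$. Let $I$ be the set of its mutable variables other than $\Delta_{2,3,11}$. The quiver on $I$ is connected and contains the quiver of $\Acal_{3,10}$. By (C3), it becomes wild after suitable mutations.

Define $H'$, $\xb_{H'}$ and $I'$ by adding $15$ to all indices. The arcs $H$ and $H'$ are disjoint, so $\xb_H\cup\xb_{H'}$ is weakly separated. By (C2) it lies in an extended cluster $\xb$ of $\Acal_{3,n}$ consisting of minors.

A variable $x\in I$ has the same exchange binomial in $\xb$ as in $\xb_H$. Indeed, let $P$ be its binomial in $\xb_H$. Then $P/x\in\Acal_{3,n}$ is a Laurent polynomial in the cluster obtained from $\xb$ by mutating $x$. So the binomial of $x$ in $\xb$ divides $P$, and $P$ is irreducible. The same holds for $I'$. Thus there are no arrows between $I$ and $I'$, and mutations within $I\cup I'$ produce a seed that is wild on both $I$ and $I'$.

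Call a seed \emph{adapted} if it is obtained from $\xb$ by mutations within $I\cup I'$. For an adapted seed $s$, put $\Sigma_s=\Fcal(s,I)\cap\Fcal^+$. On $\Sigma_s$ the variables of $\xb$ outside $I$ are constant. Put $e=\alpha_1\times\alpha_{11}$.

\begin{lemma}\label{lem:slice}
After moving each point of $\Sigma_s$ by a suitable element of $\SL(3,\R)$, the covectors $\alpha_{11},\alpha_{12},\dots,\alpha_n,\alpha_1$ are constant on $\Sigma_s$. Moreover $v_2=v_2^0+\tau e$, where $v_2^0$ is constant and $\tau=\pm\Delta_{2,10,11}$ is a nonconstant function.
\end{lemma}

\begin{proof}
Let $J$ be a triple of $\xb$ that contains some $j\notin H$ and meets $\{2,\dots,10\}$. We claim that $J=\{1,2,j\}$ or $J=\{10,11,j\}$. If $J$ contains some $k$ with $2\le k\le9$, weak separation from $\{10,11,1\}$ forces $1\in J$. Weak separation from $\{11,1,2\}$ then forces $k=2$. Otherwise $10\in J$, and weak separation from $\{11,1,2\}$ forces $11\in J$. This proves the claim.

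On $\Sigma_s$ we have $\Delta_{10,11,1}=\Delta_{11,1,2}=1$, so $(v_{10},e,v_1)$ is a basis of constant determinant $\pm1$. Use $\SL(3,\R)$ to make this basis constant. Then $\alpha_1=\pm e\times v_1$ and $\alpha_{11}=\pm v_{10}\times e$ are constant.

Given $R,R'\in\Sigma_s$, form $R''$ from the columns of $R'$ indexed by $H$ and the remaining columns of $R$. By the claim, every variable of $\xb$ has the same value at $R''$ as at $R'$. So the two differ by an element of $\SL(3,\R)$. They share the columns indexed by $H$, so $R''=R'$. This proves the first assertion.

Finally, $\alpha_1(v_2)=\Delta_2=1$ and $\alpha_{11}(v_2)=\Delta_{2,3,11}=1$. So $v_2$ moves on a line parallel to $e$. The affine function $\det(v_1,v_2,v_{10})$ on this line has slope $\pm1$ and equals $\Delta_{2,10,11}$, which is a variable in $I$.
\end{proof}

\subsection{Loops that move one frozen variable}
For each vertex $k$, put
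\[
\lambda_k=b_k\times b_{k+1}\quad\text{if }\kappa_k=0,\qquad
\lambda_k=b_k\times v_{k+1}\quad\text{if }\kappa_k\ne0 .
\]
For $13\le k\le n-3$, $12\le a\le k-1$ and $k+2\le c\le n-1$, let $\gamma(k,a,c)$ be the loop with vertices $a<k<c<n<n+2<n+10$ and covectors $\lambda_k,\alpha_1,\alpha_{11}$. Its three vectors are $v_a,v_c,v_2$. Let $\Gamma$ be the set of these loops, and let $\Gamma'$ be obtained from $\Gamma$ by adding $15$ to all indices. Since $n\ge30$, every vertex $k$ occurs for some loop in $\Gamma\cup\Gamma'$. Statements about $\Gamma$ and $I$ below apply equally to $\Gamma'$ and $I'$.

\begin{lemma}\label{lem:nonzero}
At a positive configuration, $\lambda_k$ does not vanish on $v_a$, $v_c$ or $e$. In particular, $\delta_\gamma\ne0$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $w$ be one of the three vectors. It has the form $\alpha_i\times\alpha_{i'}$, and $\alpha_j(w)>0$ for every $j$ outside the arc from $i$ to $i'$. In particular $\alpha_k(w)\ge0$ and $\alpha_{k+1}(w)>0$. Suppose that $\lambda_k(w)=0$.

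If $\kappa_k=0$, then $w=xb_k+yb_{k+1}$ with $x\ge0$ and $y>0$. This gives $\alpha_j(w)\le0$ for all $j\ne k,k+1$, a contradiction.

If $\kappa_k\ne0$, write $w=xb_k+yv_{k+1}$. Applying $\alpha_{k+1}$ gives $x<0$, and then applying $\alpha_k$ gives $y>0$. So $\alpha_j(w)>0$ for all $j\ne k$. This contradicts $\alpha_i(w)=\alpha_{i'}(w)=0$.

The other four factors of $\delta_\gamma$ are minors of $R$ with distinct indices, so they are nonzero.
\end{proof}

Write $\bar w=w/\lambda_k(w)$. For $\gamma=\gamma(k,a,c)$, let $\partial_\gamma$ be the vector field $\frac{d}{dt}R(\exp t\,\Xi)|_{t=0}$ on the set of positive $R$. It is rational in $R$. Put $u_\gamma=\Xi(\bar v_a-\bar v_c)\in\ker\lambda_k$.

In the notation of \S\ref{sec:twist}, the derivative of $\zeta_1'-\zeta_1$ at $t=0$ is $u_\gamma\otimes\lambda_k$. Hence
\begin{equation}\label{eq:derivative}
\partial_\gamma\Delta_k=-\alpha_{k+1}(u_\gamma)\,\lambda_k(v_{k-1}),\qquad
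\partial_\gamma\Delta_{k+1}=\alpha_k(u_\gamma)\,\lambda_k(v_{k+1}).
\end{equation}
By Lemma~\ref{lem:twist}, $\partial_\gamma\Delta_j=0$ for all other $j$.

\begin{lemma}\label{lem:trace}
Let $s$ be adapted.
\begin{enumerate}
\item For each $\gamma\in\Gamma$, the function $\delta_\gamma$ is constant on $\Sigma_s$, and $T_\gamma$ is not.
\item For each $k$ with $13\le k\le n-3$, there is a point of $\Sigma_s$ at which the vectors $u_{\gamma(k,a,c)}$ span $\ker\lambda_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize as in Lemma~\ref{lem:slice}. Then $\lambda_k$, $v_a$, $v_c$ and all six factors of $\delta_\gamma$ are constant. The monodromy projects along $v_c$ onto $\ker\alpha_1$, then along $v_2$ onto $\ker\alpha_{11}$, and then along $v_a$ onto $\ker\lambda_k$. The middle projection is
\[
y\longmapsto y-\alpha_{11}(y)(v_2^0+\tau e).
\]
Hence $FM=M_0+\tau M_1$ with $M_0$ and $M_1$ constant. The map $M_1$ has rank one. Its image is spanned by $f=\bar e-\bar v_a$, and its kernel by $f'=\bar e-\bar v_c$.

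The vectors $e,v_a,v_c$ represent three vertices of the convex polygon obtained by deleting the sides $2,\dots,10$. So $f$ and $f'$ are independent, and $\mu=\tr M_1\ne0$. Since $T_\gamma=\tr M_0+\mu\tau$, this proves (1).

We have $\bar v_a-\bar v_c=f'-f$. So $u_\gamma$ is an affine function of $\tau$, with leading coefficient
\[
(2M_1-\mu\,\Id)(f'-f)=-\mu\,(2\bar e-\bar v_a-\bar v_c).
\]
For fixed $k$ there are $k-12$ choices of $a$ and $n-2-k$ choices of $c$. One of these numbers is at least three. No three vertices of the polygon are collinear, so the leading coefficients span $\ker\lambda_k$. Thus the $u_\gamma$ span $\ker\lambda_k$ for all but finitely many $\tau$.
\end{proof}

\subsection{The Zariski closure}

\begin{theorem}\label{thm:dense}
For $n\ge30$ and every type, the matrices $R$ of positive integral configurations are Zariski dense in the space of $3\times n$ matrices.
\end{theorem}

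\begin{proof}
\emph{Step 1: making all discriminants nonsquares.} Start with an adapted seed that is wild on both $I$ and $I'$. By Lemma~\ref{lem:trace}(1), for $\gamma\in\Gamma$ the integral points of its slice with $|T_\gamma|\le|\delta_\gamma|+1$ lie on finitely many hypersurfaces of the slice. By Proposition~\ref{prop:friezes}, mutations within $I$ lead to a seed $s$ such that $|T_\gamma|>|\delta_\gamma|+1$ at $R_s$ for all $\gamma\in\Gamma$.

Two integers with product $\delta_\gamma\ne0$ have a sum of absolute value at most $|\delta_\gamma|+1$. So $D_\gamma(R_s)$ is not a square. Choose a prime $\varpi_\gamma$ modulo which it is a quadratic nonresidue.

The seed $s$ is still wild on $I'$. Repeat the argument for $I'$ and $\Gamma'$, using Proposition~\ref{prop:friezes} with $N=\prod_{\gamma\in\Gamma}\varpi_\gamma$. We obtain a seed $s'$, wild on $I'$, and primes $\varpi_\gamma$ for all $\gamma\in\Gamma\cup\Gamma'$, such that each $D_\gamma(R_{s'})$ is a nonresidue modulo $\varpi_\gamma$.

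Let $\Scal$ be the set of all $R$ whose configuration is positive and integral and has $D_\gamma$ a nonresidue modulo $\varpi_\gamma$ for every $\gamma\in\Gamma\cup\Gamma'$. Let $Z$ be its real Zariski closure.

\emph{Step 2: $Z$ contains the positive part of the level set $\Delta_1=\dots=\Delta_n=1$.} The quiver of $\Acal_{3,n}$ is connected, so $s'$ is wild on the set of all mutable vertices. Proposition~\ref{prop:friezes}, with $N$ the product of all the $\varpi_\gamma$, gives $\Fcal^+\subset Z$. The set $\Scal$ is invariant under $\SL(3,\Z)$, which is Zariski dense in $\SL(3,\R)$. Hence $\SL(3,\R)\cdot\Fcal^+\subset Z$.

\emph{Step 3: $Z$ is invariant under the flows.} Let $R\in\Scal$ and $\gamma\in\Gamma\cup\Gamma'$. By Proposition~\ref{prop:pell}, $R(g)\in\Scal$ for infinitely many points $g$ of the irreducible conic $G$. So if a polynomial $P$ vanishes on $\Scal$, then $P(R(g))=0$ for all $g\in G$, and $\partial_\gamma P$ vanishes at $R$.

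The denominators of $\partial_\gamma$ are products of the $\Delta_i$ and of factors of $\delta_\gamma$, and they do not vanish at positive matrices. After clearing them, $\partial_\gamma$ preserves the ideal of $Z$. The vector field is analytic, so its local flow preserves the positive part of $Z$.

\emph{Step 4: the flows are transverse to the level set.} The spanning condition in Lemma~\ref{lem:trace}(2) is Zariski open and nonempty for each vertex $k$. The closure of $\Fcal^+$ is irreducible, so the condition holds for all $k$ at some point $R_0\in\Fcal^+$.

Fix $k$. The right sides of \eqref{eq:derivative} are linear in $u_\gamma$ and do not otherwise depend on $a$ and $c$. So at $R_0$, linear combinations of the $\partial_\gamma$ realize every value $u\in\ker\lambda_k$. If $\kappa_k=0$, take $u=b_{k+1}$; then $\alpha_{k+1}(u)=2$ and $\alpha_k(u)=0$. If $\kappa_k\ne0$, take $u=b_k$; then $\alpha_{k+1}(u)=-q_k\ne0$ and $\lambda_k(v_{k+1})=0$. In both cases $\lambda_k(v_{k-1})\ne0$ by Lemma~\ref{lem:nonzero}. So we obtain a tangent vector that moves $\Delta_k$ and no other $\Delta_j$.

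Thus the $\partial_\gamma$ and the tangent space of the level set together span the whole tangent space at $R_0$. By Steps 2 and 3 and the inverse function theorem, $Z$ contains a neighborhood of $R_0$. Hence $Z$ is the whole space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
For a fixed type, the cyclic products are rational functions of $R$ that are regular at positive matrices. By Theorem~\ref{thm:dense}, the Zariski closure of $\Ccal(\Bm;\Bc)(\Z)$ contains every class that has a representative of that type.

If some $\kappa_i$ is zero, diagonal conjugation brings every class to any given type. This proves (1).

If no $\kappa_i$ is zero, the classes with a representative of type $(p_i,q_i)$ are exactly those with $\eta=p_1\cdots p_n$. Every integral class has some type. The products $p_1\cdots p_n$ with $p_i\mid\kappa_i$ are exactly the positive divisors of $\kappa_1\cdots\kappa_n$. This proves (2).
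\end{proof}

\begin{remark}\label{rem:right}
For a right-angled polygon, density already holds when $n\ge10$ and $3\nmid n$. In this case the $\alpha_i$ can be rescaled so that every $\Delta_i$ equals $1$, and rescaling preserves the type. So $\Fcal^+$ maps onto the Hitchin component. The integral points of $\Fcal^+$ are Zariski dense by (C1), (C3) and Proposition~\ref{prop:friezes}.
\end{remark}

\begin{thebibliography}{dSGZ26}

\bibitem[ALS23]{ALS23} D. Alessandrini, G.-S. Lee and F. Schaffhauser, \emph{Hitchin components for orbifolds}, J. Eur. Math. Soc. 25 (2023).

\bibitem[BFZ05]{BFZ05} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem[CC15]{CC15} K. Choi and S. Choi, \emph{The definability criterions for convex projective polyhedral reflection groups}, Geom. Dedicata 175 (2015).

\bibitem[CL25]{CL25} S. Coccia and D. Litt, \emph{Density of integral points in the Betti moduli of quasi-projective varieties}, arXiv:2507.00167.

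\bibitem[Dic13]{Dic13} L. E. Dickson, \emph{Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors}, Amer. J. Math. 35 (1913).

\bibitem[dSGZ26]{dSGZ26} A. de Saint Germain and R. Zhang, \emph{Positive integral points on Mordell--Schinzel surfaces}, arXiv:2611.03036.

\bibitem[Fra20]{Fra20} C. Fraser, \emph{Braid group symmetries of Grassmannian cluster algebras}, Selecta Math. 26 (2020).

\bibitem[FST08]{FST08} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008).

\bibitem[HT01]{HT01} B. Hassett and Y. Tschinkel, \emph{Density of integral points on algebraic varieties}, in Rational points on algebraic varieties, Progr. Math. 199, Birkh\"auser, 2001.

\bibitem[KK26]{KK26} S. Kim and S. Ko, \emph{Infinitude of integral Hitchin representations of Coxeter polygons}, arXiv:2611.11930.

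\bibitem[Ko26]{Ko26} S. Ko, \emph{Finiteness of integral representations on 2-perfect truncation polytopes}, arXiv:2604.22243.

\bibitem[LRT11]{LRT11} D. D. Long, A. W. Reid and M. Thistlethwaite, \emph{Zariski dense surface subgroups in $\SL(3,\Z)$}, Geom. Topol. 15 (2011).

\bibitem[MG12]{MG12} S. Morier-Genoud, \emph{Arithmetics of 2-friezes}, J. Algebraic Combin. 36 (2012).

\bibitem[OPS15]{OPS15} S. Oh, A. Postnikov and D. E. Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. 110 (2015).

\bibitem[Sco06]{Sco06} J. S. Scott, \emph{Grassmannians and cluster algebras}, Proc. Lond. Math. Soc. 92 (2006).

\bibitem[Vin71]{Vin71} E. B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971).

\end{thebibliography}

\end{document}
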